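\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Simultaneous Inference and Optimal Rates for Matching on Generalized Propensity Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching on the generalized propensity score (GPS) estimates the causal effect of a continuous exposure. Its existing theory is point-wise, requires a parametric GPS, and gives rates slower than $N^{-1/3}$. We show that the matching estimates from different exposure bins behave jointly like independent observations in a one-dimensional regression. For the original matching rule, with the GPS fitted by maximum likelihood on the same sample, this yields the minimax point-wise and uniform rates for every smoothness $s\ge1$ and an asymptotically exact simultaneous confidence band. We also find the exact effect of the scale parameter on the rate. For a non-parametric GPS, the original rule can be inconsistent even when the GPS error is uniformly smaller than $N^{-1/2}$. Matching on ranks restores the optimal rates and the band. It needs neither smoothness in the covariates nor a GPS bounded away from zero, and the fitted GPS need only be accurate up to a monotone transformation.
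\end{abstract}

\section{Introduction}

When an exposure such as air pollution is continuous, the causal estimand is a curve, the exposure-response function (ERF). Many scientific questions concern its whole shape, and point-wise intervals cannot answer them. Matching is attractive in such studies because the matches are fixed before any outcome is examined.

Wu et al.\ (2018) introduced matching on the GPS of Hirano and Imbens (2004) within an exposure caliper $\delta$. Their main result, Theorem 5, is asymptotic normality at one exposure level with rate $(N\delta)^{-1/2}$. It assumes a parametric GPS, a scale parameter $\lambda=1$, and $\delta=o(N^{-1/3})$. Their smoothed estimator uses a bandwidth of the same order as $\delta$, so its error exceeds $N^{-1/3}$ however smooth the ERF is. They name sharper rates, simultaneous inference and a non-parametric GPS as open problems. Merlo et al.\ (2023) extended the point-wise theory to quantiles. We know of no earlier solution to the three problems.

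More is known for weighting and doubly robust (DR) methods. Kennedy et al.\ (2017) proved point-wise normality of a DR estimator, and Bonvini and Kennedy (2022) added higher-order corrections for smooth nuisance functions. Takatsu and Westling (2022) and Ai et al.\ (2026) constructed simultaneous bands. These results bound the GPS away from zero and require a consistent estimate of the weights or of the outcome regression. Our band for rank matching needs neither condition, although it uses a separate training sample.

We build on several ideas. The large-sample theory of matching, its bias correction, and the use of Le Cam's third lemma for an estimated score are due to Abadie and Imbens (2006, 2011, 2016). Yang et al.\ (2016) evaluate the score of every unit at the target exposure. Cattaneo et al.\ (2023) analyze Rosenbaum's proposal to match on covariate ranks. Our rank weights are spacings, as in Lewbel and Schennach (2007), and Lin et al.\ (2023) derived double robustness by viewing matching weights as density ratios. For binary exposures, Waernbaum (2012) and van der Laan et al.\ (2024) showed that a score may be wrong by a transformation. Reduction to Gaussian regression by binning appears in Brown et al.\ (2008).

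Section 2 states the assumptions and Section 3 the procedures. Section 4 gives the results, which Section 5 discusses. All proofs are in the Supplementary Materials at the end.

\section{The Generalized Propensity Score and Assumptions}

We observe independent copies $(\C_j,W_j,Y_j)$, $j\le N$, of covariates, exposure and outcome. The covariates lie in any standard Borel space. The GPS $e(w,\cc)$ is the conditional density of $W$, and $m(w,\cc)=E(Y\mid W=w,\C=\cc)$. We estimate the ERF $\mu(w)=E\{Y(w)\}$ on $[0,1]$; the exposure may also take other values.

The constants $B\ge2$, $s>0$, $\epsilon>0$, $\gamma>1$ and $p,q\in[0,1]$ are fixed. Let $\mathcal V$ be the set of functions on $\mathbb R$ whose supremum norm and total variation are at most $B$. All conditions are imposed for $w,w'\in[0,1]$. The first two hold throughout.

\begin{assumption}[Identification]
$Y=Y(W)$, and $W$ is independent of $Y(w)$ given $\C$. We take $m(w,\cc)=E\{Y(w)\mid\C=\cc\}$, so that $\mu(w)=E\,m(w,\C)$.
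\end{assumption}

\begin{assumption}[Outcome]
$E\{\exp(|Y|/B)\mid W=w,\C\}\le2$ and $\Var(Y\mid W=w,\C)\ge1/B$. The ERF has H\"older norm of order $s$ at most $B$.
\end{assumption}

In particular $|m|\le B$. For the original matching rule we use a family $e(w,\cc;\theta)$. Let $P_\theta$ be the law with this GPS, the laws of $\C$ and of $Y$ given $(W,\C)$ being fixed. Let $\Theta_0$ be a closed ball around the true value $\theta^*$.

\begin{assumption}[Regular GPS]\label{A:reg}
For $\theta,\theta'\in\Theta_0$:
\begin{enumerate}
\item[(i)] $1/B\le e(w,\cc;\theta)\le B$ and $|e(w,\cc;\theta)-e(w,\cc;\theta')|\le B|\theta-\theta'|$.
\item[(ii)] The law $\Pi_{w,\theta}$ of $e(w,\C;\theta)$ has no atoms and is $B$-Lipschitz in $w$ in total variation. If $\lambda<1$ in Section 3, it has a density bounded by $B$.
\item[(iii)] Some version of $\mu_{\rm gps}(w,y;\theta)=E\{m(w,\C)\mid e(w,\C;\theta)=y\}$ is $B$-Lipschitz in $w$ and belongs to $\mathcal V$ as a function of $y$.
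\end{enumerate}
\end{assumption}

For rank matching we replace Assumption \ref{A:reg} by the following.

\begin{assumption}[Weak Overlap]\label{A:weak}
$E\,e(w,\C)\le B$ and $E\{e(w,\C)^{-\gamma}\}\le B$. For some $H$ with $E\,H(\C)^2\le B$,
\begin{align*}
|e(w,\cc)-e(w',\cc)|&\le H(\cc)|w-w'|^p\{e(w,\cc)+e(w',\cc)\},\\
|m(w,\cc)-m(w',\cc)|&\le H(\cc)|w-w'|^q .
\end{align*}
\end{assumption}

This asks for no continuity in $\cc$ and allows extreme GPS values. For example, in a normal linear GPS model with Gaussian covariates, the conditions on $e$ hold with $p=1$ and some $\gamma>1$ whenever the covariates explain less than half of the variance of $W$.

\section{Matching Framework}

\subsection{Matching Algorithms}

Let the caliper $\delta$ and the bandwidth $h$ satisfy $N^{-1+\epsilon}\le\delta\le h\le N^{-\epsilon}$. Divide $[0,1]$ into $L=1/(2\delta)$ equal bins $\W_l$ with midpoints $w_l$. In bin $l$, the \emph{donors} are the units with $W_j\in\W_l$, and all $N$ units serve as \emph{templates}. Each unit has an independent uniform variable $\xi_j$ for breaking ties.

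\emph{Design stage.} Use one of two rules.
\begin{enumerate}
\item[a)] \emph{Distance matching} (Wu et al., 2018). Template $i$ is matched to the donor $j$ minimizing
\[
\big\|\big(\hat e(W_j,\C_j)-\hat e(w_l,\C_i),\ \kappa(W_j-w_l)\big)\big\|,\qquad \kappa=(1-\lambda)/\lambda\in[0,B].
\]
The norm is the $L_1$, $L_2$ or maximum norm, and $\kappa$ may depend on $N$. Any standardization of the two coordinates is taken to be non-random and absorbed in $\kappa$; for $\lambda=1$ it has no effect. Put $M=1$ and $\hat m_l=0$.
\item[b)] \emph{Rank matching.} Choose a real score $S_l(\cc)$, such as the average of a fitted GPS over $\W_l$, and an integer $1\le M\le\log N$. Rank all units by $S_l(\C_j)$, breaking ties by $\xi_j$. Each template gives weight $1/M$ to each of the $M$ donors nearest to it in rank. Two donors tied for the last place share it equally. An outcome model $\hat m_l(\cc)$ with $|\hat m_l|\le B$ may be used below, and $\hat m_l=0$ is allowed.
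\end{enumerate}

\emph{Analysis stage.} Let $K_l(j)$ be the total weight received by donor $j$, and let $R_j=Y_j-\hat m_l(\C_j)$. Define
\[
\hat\mu_l=\frac1N\sum_{i=1}^N\hat m_l(\C_i)+\frac1N\sum_{j:W_j\in\W_l}K_l(j)R_j,\qquad
\hat\mu(w)=\sum_{l=1}^La_l(w)\hat\mu_l ,
\]
with $\hat\mu_l=0$ if there are fewer than $M$ donors. Here $w$ ranges over a set $\mathcal T\subset[0,1]$ containing all $w_l$. The non-random weights satisfy
\[
|a_l(w)|\le B(\delta/h)\,1(|w-w_l|\le h),\qquad |a_l(w)-a_l(w')|\le N|w-w'|,
\]
and $\sum_la_l(w)f(w_l)=f(w)$ for all polynomials $f$ of degree less than $s$. One example is local polynomial smoothing with the Epanechnikov kernel, $h/\delta\to\infty$ and $\mathcal T=[0,1]$ (Tsybakov, 2009, Section 1.6). Another is the unsmoothed estimator, with $h=\delta$ and $\mathcal T=\{w_l\}$.

In rule b), $S_l$ and $\hat m_l$ may be fitted by any method on an independent sample, on which we condition. Theorem \ref{T:mle} treats a parametric fit on the same sample for both rules.

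\subsection{Bootstrap Procedure}

The ordinary bootstrap can fail for matching (Abadie and Imbens, 2008). We instead apply a wild bootstrap to the bins, which requires no new matching.
\begin{enumerate}
\item Compute $\hat\zeta_l=\hat\mu_l-\hat\mu(w_l)$ and $\hat\sigma^2(w)=\sum_la_l(w)^2\hat\zeta_l^2$.
\item Draw independent standard normal $Z_1,\dots,Z_L$. Let $\hat q_\alpha$ be the $1-\alpha$ quantile, given the data, of $\sup_{w\in\mathcal T}|\sum_la_l(w)\hat\zeta_lZ_l|/\hat\sigma(w)$.
\item Report the band $\hat\mu(w)\pm\hat q_\alpha\hat\sigma(w)$.
\end{enumerate}

\section{Asymptotic Properties}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-k})$ for every $k$. Constants in $\lesssim$ and $\asymp$ do not depend on $N$, $l$ or $w$.

Let $e_l(\cc)$ be the average of $e(\cdot,\cc)$ over $\W_l$. Put $m_l(\cc)=E(Y\mid\C=\cc,W\in\W_l)$ and $\|f\|_l^2=E\{f(\C)^2\mid W\in\W_l\}$. For rank matching, define the errors
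\[
\rho_l=\inf_\phi\|1/e_l-\phi\circ S_l\|_l,\qquad
\nu_l=\inf_{\psi\in\mathcal V}\|m_l-\hat m_l-\psi\circ S_l\|_l .
\]
The first infimum is over non-negative, piecewise monotone $\phi$ with at most $B$ pieces.

\begin{theorem}[Regression Representation]\label{T:rep}
On an enlarged probability space there are independent centered variables $\zeta_1,\dots,\zeta_L$, with variances $\tau_l^2\asymp1/n$, such that w.o.p.
\[
\max_l|\hat\mu_l-\mu(w_l)-\zeta_l|\lesssim r_N .
\]
This holds, for some constant $A$, in each of the following cases.
\begin{enumerate}
\item[(a)] Distance matching under Assumption \ref{A:reg}, with $\hat e=e(\cdot,\cdot;\theta)$ and data from $P_{\theta'}$, where $\theta,\theta'=\theta^*+O(N^{-1/2})$ are non-random. Here
\[
n=\min\{N\delta,(N/\kappa)^{1/2}\},\qquad r_N=(\log N)^A(\delta+1/n).
\]
\item[(b)] Rank matching under Assumption \ref{A:weak}, with arbitrary $S_l$ and $\hat m_l$. Here $n=N\delta$ and
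\[
r_N=\max_l\rho_l\nu_l+\delta^{\min(p+q,s)}+(\log N)^A\{n^{-\gamma/(1+\gamma)}+N^{-1/2}\}.
\]
\end{enumerate}
\end{theorem}

In case (a), the caliper $\delta\asymp N^{-1/2}$ makes the remainder nearly parametric, so the rate is decided by the smoother alone.

In case (b), the choices $\phi(y)=1/y$ and $\psi=0$ bound $\rho_l\nu_l$ by the usual DR product of errors for the bin. But $\rho_l\nu_l$ can vanish when both models are wrong. For instance, suppose that $W$ follows a location model with $t$ errors and that the score uses normal errors with the correct location. Both bin-averaged densities decrease with the distance from $w_l$ to the location, so $\rho_l=0$.

Now put
\[
d_N=\Big(\frac{\delta}{hn}\Big)^{1/2},\qquad
\sigma^2(w)=\sum_la_l(w)^2\tau_l^2,\qquad
\mathbb Z(w)=\frac{\sum_la_l(w)\tau_lZ_l}{\sigma(w)} .
\]
When $n=N\delta$ we have $d_N=(Nh)^{-1/2}$. Let $q_\alpha$ be the $1-\alpha$ quantile of $\sup_{\mathcal T}|\mathbb Z|$, for $0<\alpha<1$.

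\begin{theorem}[Uniform Asymptotic Normality]\label{T:gauss}
In either case of Theorem \ref{T:rep}, $\sigma(w)\asymp d_N$, and:
\begin{enumerate}
\item[(a)] $\hat\mu(w)-\mu(w)=O_p(d_N+h^s+r_N)$ and $\sup_{\mathcal T}|\hat\mu-\mu|=O_p(d_N\sqrt{\log N}+h^s+r_N)$.
\item[(b)] If $h^s+r_N=o(d_N)$, then $\{\hat\mu(w)-\mu(w)\}/\sigma(w)\overset d\to\mathcal N(0,1)$ along any sequence of points $w\in\mathcal T$.
\item[(c)] If $(h^s+r_N)\sqrt{\log N}=o(d_N)$, then $P(\sup_{\mathcal T}|\hat\mu-\mu|/\sigma\le q_\alpha)\to1-\alpha$.
\end{enumerate}
\end{theorem}

Consider unsmoothed distance matching with $s\ge1$. For $\lambda=1$ and $\delta\le N^{-1/3-\epsilon}$, part (c) is the simultaneous version of the limit theorem of Wu et al.\ (2018). For a fixed $\lambda<1$ their rate does not persist. Throughout $N^{-1/2}\le\delta\le N^{-1/4-\epsilon}$, the estimator is asymptotically normal with rate exactly $N^{-1/4}$.

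\begin{theorem}[Simultaneous Confidence Band]\label{T:band}
Under the conditions of Theorem \ref{T:gauss}(c), if $h\gtrsim N^\epsilon\delta$, then
\[
P\{|\hat\mu(w)-\mu(w)|\le\hat q_\alpha\hat\sigma(w)\text{ for all }w\in\mathcal T\}\to1-\alpha .
\]
\end{theorem}

We next fit the GPS on the same sample. This requires a separate argument, because a change of order $N^{-1/2}$ in $\theta$ can exceed the spacing between donors and so alter most matches. Write $\ell_\theta=\log e(\cdot,\cdot;\theta)$, with dots for derivatives in $\theta$.

\begin{assumption}[Likelihood]\label{A:lik}
\leavevmode
\begin{enumerate}
\item[(i)] The densities have a common support, $\ell_\theta$ is twice continuously differentiable in $\theta$, and $E\sup_{\Theta_0}|\ddot\ell_\theta|<\infty$. At $\theta^*$, $E\dot\ell=0$ and $\mathcal I=E\dot\ell\dot\ell^{\top}=-E\ddot\ell$ is non-singular. Also $E\{e(w,\C;\theta)^{1/2}-e(w,\C;\theta^*)^{1/2}\}^2\le B|\theta-\theta^*|^2$.
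\item[(ii)] The estimator $\hat\theta$ is a function of $(W_j,\C_j)_{j\le N}$, is consistent, and solves the likelihood equations with probability tending to one.
\item[(iii)] For some compact interval $J$ disjoint from $[0,1]$, $\ell$ is three times continuously differentiable in $(w,\theta)\in J\times\Theta_0$, and $E\{1(W\in J)\,\partial_w\dot\ell\,\partial_w\dot\ell^{\top}\}$ is non-singular at $\theta^*$.
\end{enumerate}
\end{assumption}

Part (iii) requires some exposures outside the range on which the curve is reported. Assumption \ref{A:lik} holds in the normal linear model with bounded or Gaussian covariates of full rank.

\begin{theorem}[Estimated GPS]\label{T:mle}
Let Assumption \ref{A:lik} hold. For distance matching, let Assumption \ref{A:reg} hold. For rank matching, take $S_l=e_l(\cdot;\theta)$ and $\hat m_l=0$, and suppose that for $\theta,\theta'\in\Theta_0$ the law $P_{\theta'}$ satisfies Assumption \ref{A:weak} and
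\[
\|1/e_l(\cdot;\theta)-1/e_l(\cdot;\theta')\|_l\le B|\theta-\theta'|.
\]
Then Theorems \ref{T:gauss} and \ref{T:band} hold under $P_{\theta^*}$ when the matching uses $\hat\theta$. The quantities $\tau_l$, $\sigma$ and $q_\alpha$ are those for a fixed score parameter $\theta$, evaluated at $\hat\theta$, and the term $\max_l\rho_l\nu_l$ is dropped from $r_N$.
\end{theorem}

\begin{corollary}[Optimal Rates]\label{C:rate}
Let $s\ge1$. In the setting of Theorem \ref{T:rep} or \ref{T:mle}, use either
\begin{enumerate}
\item[(a)] distance matching with any $\kappa\in[0,B]$ and $\delta\asymp N^{-1/2}$; or
\item[(b)] rank matching with $\delta\asymp N^{-\epsilon}h^{\max(1,s/2)}$ for a small enough $\epsilon$, assuming $p=q=1$, $\gamma>\max\{1,2s/(s+2)\}$ and, in Theorem \ref{T:rep}, $\max_l\rho_l\nu_l\lesssim h^s$.
\end{enumerate}
Then $h=N^{-1/(2s+1)}$ gives point-wise error $O_p(N^{-s/(2s+1)})$, and $h=(\log N/N)^{1/(2s+1)}$ gives uniform error $O_p\{(\log N/N)^{s/(2s+1)}\}$.
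\end{corollary}

Both rates are minimax, because the models contain the ordinary regression $Y=\mu(W)+\mathcal N(0,1)$ (Tsybakov, 2009, Chapter 2). Rank matching can also attain the variance of DR estimation. Let $g_l=E\{R\mid S_l(\C),W\in\W_l\}$ and $v_l(\C)=E\{(R-g_l)^2\mid\C,W\in\W_l\}$.

\begin{proposition}[Variance]\label{P:var}
In Theorem \ref{T:rep}(b), suppose that $\rho_l\to0$ and $\inf_{\psi\in\mathcal V}\|g_l-\psi\circ S_l\|_l\to0$. Then
\[
2N\delta\,\tau_l^2=\Big(1+\frac1{2M}\Big)E\Big\{\frac{v_l(\C)}{e_l(\C)}\Big\}+o(1).
\]
\end{proposition}

If $\nu_l\to0$, the second hypothesis holds and $v_l$ may be replaced by $\Var(Y\mid\C,W\in\W_l)$. With $M\to\infty$, this is the leading variance of the DR estimator that knows both nuisance functions.

One might expect distance matching to work with any sufficiently accurate non-parametric GPS. It does not.

\begin{theorem}[Inconsistency with a Non-parametric GPS]\label{T:neg}
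There is a law satisfying Assumptions 1--4, with $\mu\equiv1/4$, that has the following property. For every caliper sequence there are non-random conditional densities $\hat e$ with $\sup|\hat e-e|\le2/(N\delta)$ for which distance matching with $\lambda=1$ has $\limsup E\hat\mu(w)<0.21$ and is inconsistent.
\end{theorem}

For $\delta=N^{-2/5}$ the GPS error is $O(N^{-3/5})$. Rank matching with the same score has $\rho_l=O\{1/(N\delta)\}$, which is negligible in Theorem \ref{T:rep}(b). Finally, the threshold $\gamma=1$ cannot be lowered by any method.

\begin{proposition}[Necessity of Overlap]\label{P:low}
Let $s>1$, let $B$ be large, and replace $\gamma>1$ in Assumption \ref{A:weak} by a fixed $\gamma\in(0,1)$. The minimax error for $\mu(1/2)$ then exceeds $N^{-s/(2s+1)}$ by a power of $N$.
\end{proposition}

\section{Discussion}

The caliper and the bandwidth have different jobs. The caliper controls confounding within a bin, and the bandwidth controls variance. Taking the caliper much smaller than the bandwidth gives the optimal rates, and it supplies many nearly independent estimates from which to compute a band. For a flexibly fitted GPS, Theorems \ref{T:rep}(b) and \ref{T:neg} favor ranks over distances.

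Our results have limits. We assume sub-exponential outcomes and non-random tuning parameters in polynomial ranges, so our hypotheses are not nested with those of Wu et al.\ (2018). The band requires undersmoothing, which need only cost a logarithmic factor. Its feasible version requires $h\gtrsim N^\epsilon\delta$. We do not treat the endpoint $\gamma=1$ or a non-parametric score fitted on the matching sample.

\appendix
\renewcommand{\thesubsection}{S.\arabic{subsection}}
\section*{Supplementary Materials}

We write $X=\Ot(x)$ if, for some constant $A$, $|X|\le x(\log N)^A$ w.o.p. All such bounds are uniform in their indices, so they hold simultaneously for polynomially many indices. By Assumption 2, all donors have $|R_j|\le\log^2N$ w.o.p. Put $\eta=1$ for distance matching and $\eta=\gamma/(1+\gamma)$ for rank matching. In both cases $\eta>1/2$, and $n$ is at least a positive power of $N$.

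\subsection{A Lemma on Local Matching Rules}

Fix a bin. For each rule we shall define a population version $\sum_j\Gamma_jR_j$, in which the templates are replaced by a fixed measure of mass at most one. Each template spreads weight at most one over the donors, without using outcomes.

Templates and donors have positions on a line, which is cut into consecutive blocks $I_1,\dots,I_{1/t}$, where $t=1/\lfloor n/\log^2N\rfloor$. Let $I_k^+=\bigcup_{|i-k|\le2}I_i$. Let $x_k$ and $x_k^+$ be the template masses of $I_k$ and $I_k^+$. Some donors are called \emph{core} donors. We shall verify three properties.
\begin{enumerate}
\item[(P1)] Inserting a donor increases no other weight, and the total decrease is at most the weight of the new donor.
\item[(P2)] Each block has $\gtrsim nt$ core donors in expectation. If every block in $I_k^+$ contains at least $2M$ core donors, then the templates in $I_k$ are matched as if only the donors in $I_k^+$ were present.
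\item[(P3)] $\max_kx_k\lesssim t^\eta$ and $\sum_kx_k^2\lesssim t$. If $k$ is the block of a random donor, then $Ex_k^+\lesssim t$.
\end{enumerate}

Extend the sample to an infinite sequence, and let $N'$ be an independent Poisson variable with mean $N$. Let $F^{(N)}$ and $F$ be the values of $\sum_j\Gamma_jR_j$ for the first $N$ and $N'$ units. Define $\zeta_l=F-EF$. The restrictions of a Poisson sample to different bins are independent, so the $\zeta_l$ are independent.

\begin{lemma}\label{L:loc}
Under (P1)--(P3):
\begin{enumerate}
\item[(i)] $\Var F\asymp E\sum_j\Gamma_j^2$. This part uses only (P1).
\item[(ii)] $F^{(N)}-F=\Ot(\sqrt N\delta/n+n^{-\eta})$.
\item[(iii)] $\zeta_l=\Ot(n^{-1/2})$.
\item[(iv)] For some $c>0$, $\zeta_l=\zeta_l'+\zeta_l''$ up to a term whose $L_2$ norm is smaller than every power of $1/N$. Each of $\zeta_l',\zeta_l''$ is a sum of at most $N$ independent centered functions of the Poisson sample in the bin, bounded by $N^{-c}n^{-1/2}$. Moreover, $\Var\zeta_l''\le N^{-c}/n$.
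\end{enumerate}
\end{lemma}

\begin{proof}
(i) Conditioning on everything except the outcomes gives the lower bound.

For the upper bound, let $\Lambda$ be the intensity measure and $D_xF$ the change caused by inserting a donor $x$. The Poincar\'e inequality states that $\Var F\le\int E(D_xF)^2\Lambda(dx)$. The Mecke formula gives $\int E\Gamma_x^2\,\Lambda(dx)=E\sum_j\Gamma_j^2$, where $\Gamma_x$ is the inserted donor's weight (Last and Penrose, 2017, Theorems 18.7 and 4.1). By (P1),
\begin{equation}\label{E:add}
D_xF=\Gamma_xR_x-\sum_j\Delta_jR_j,\qquad\Delta_j\ge0,\quad\sum_j\Delta_j\le\Gamma_x .
\end{equation}
The conditional second moments of the $R$'s are bounded. Averaging over outcomes therefore bounds $(D_xF)^2$ by a multiple of $\Gamma_x^2$.

(ii) Let $N_\pm=N\pm\lceil\sqrt N\log N\rceil$. W.o.p., $N_-\le N'\le N_+$. Since $nt\ge\log^2N$ and $M\le\log N$, the first $N_-$ units place at least $2M$ core donors in every block w.o.p. By (P2) and \eqref{E:add}, each further donor in block $k$ then changes the sum by at most $2x_k^+\log^2N$.

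Assign to each unit $j\in(N_-,N_+]$ the value $x_k^+$ if it is a donor in block $k$, and zero otherwise. These values are independent, are $O(t^\eta)$, and have mean $O(\delta t)$. By Bernstein's inequality their sum is $\Ot(\sqrt N\delta t+t^\eta)$.

(iii) Let $\mathcal E_k$ be the event that every block of $I_k^+$ has at least $2M$ core donors and that all donors in $I_k^+$ have $|R_j|\le\log^2N$. Let $X_k$ be the contribution to $F$ of the templates in $I_k$, multiplied by $1(\mathcal E_k)$. Then $X_k$ depends only on the donors in $I_k^+$, and $|X_k|\le x_k\log^2N$.

We have $F=\sum_kX_k$ w.o.p. Both sides are bounded by $\max_j|R_j|$, whose fourth moment is $O(N)$. Their $L_2$ distance is thus smaller than every power of $1/N$. Now apply Hoeffding's inequality to each residue class of $k$ modulo 5, and use $\sum_kx_k^2\lesssim t$.

(iv) Let $b=\lceil N^{c_0}\rceil$. Choose four consecutive residue classes modulo $b$ that carry at most a fraction $4/b$ of $\sum_kx_k^2$. Let $\zeta_l''$ be the sum of $X_k-EX_k$ over these classes, and $\zeta_l'$ the sum over the rest.

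Within either sum, different runs of consecutive indices depend on disjoint blocks, so they are independent. Each run contributes $O(bt^\eta\log^2N)$, and $\Var\zeta_l''\lesssim t\log^4N/b$. Since $\eta>1/2$, a small enough $c_0>0$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T:rep}(a)}

\emph{The population version.} A donor has position $S_j=e(W_j,\C_j;\theta)$, and a template has position $e(w_l,\C_i;\theta)$. Call a donor core if $|W_j-w_l|\le\delta_0:=n/N$. Then $\kappa\delta_0\le1/n$, with equality if $\delta_0<\delta$.

In the Poisson sample, the core positions have intensity $n'Q$, where $Q$ is a probability measure and $n'\asymp n$. Let $\bar\Pi$ be the average of $\Pi_{w,\theta}$ over $|w-w_l|\le\delta_0$. Assumption \ref{A:reg} gives $B^{-2}\bar\Pi\le Q\le B^2\bar\Pi$. Take as template measure the minimum $\Pi^\circ=\Pi_{w_l,\theta}\wedge\bar\Pi$. It has mass $1-O(\delta)$, and $\Pi^\circ\le B^2Q$.

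Let $G(y)$ be the outcome of the match of a template at $y$, or zero if there is no donor. The population version is $\int G\,d\Pi^\circ$. Choose blocks of $Q$-mass $t$. Then (P1) is clear, and (P3) holds because $x_k\lesssim t$.

If a core donor lies at $y'$, then the match $j$ of a template at $y$ satisfies
\begin{equation}\label{E:near}
\max\{|S_j-y|,\ \kappa|W_j-w_l|\}\le|y'-y|+\kappa\delta_0 .
\end{equation}
Thus $S_j\le y'+\kappa\delta_0$ if $y'\ge y$, and $S_j\ge y'-\kappa\delta_0$ if $y'\le y$. An interval of length $\kappa\delta_0$ has $Q$-mass $O(1/n)=o(t)$. This proves (P2).

\emph{Variance.} The quantity $E\sum_j\Gamma_j^2$ is the integral, against $\Pi^\circ\otimes\Pi^\circ$, of the probability that two templates share a match. Let the interval between them have $Q$-mass $x$, and cut it into three parts of equal mass. If $nx$ exceeds a large constant, the middle part is longer than $2\kappa\delta_0$. If in addition both outer parts contain core donors, the matches differ by \eqref{E:near}. The probability is therefore $O(e^{-n'x/3})$, and $E\sum_j\Gamma_j^2\lesssim1/n$.

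For the lower bound, cut $[0,B]$ into intervals of length $A_0/n$, with $Q$-masses $q_i$. The expected template mass of the intervals without a core donor is at most
\[
B^2\sum_iq_ie^{-n'q_i}\le B^2(Bn/A_0+1)/n',
\]
which is below $1/4$ for a large constant $A_0$. Every other template has a match with $|W_j-w_l|\le(A_0+1)\delta_0$. This is trivial if $\delta_0=\delta$ and follows from \eqref{E:near} otherwise. Such donors have expected number $O(n)$ and expected total weight at least $1/2$. By Cauchy--Schwarz, $E\sum_j\Gamma_j^2\gtrsim1/n$. Lemma \ref{L:loc}(i) now gives $\tau_l^2\asymp1/n$.

\emph{Mean.} Under $P_\theta$, the law of $\C$ given $W=w$ has density proportional to $e(w,\cdot;\theta)$ relative to the law of $\C$. Hence $E_\theta(Y\mid W,S)=\mu_{\rm gps}(W,S;\theta)$. Passing to $P_{\theta'}$ multiplies the density of a donor by $1+O(N^{-1/2})$. With $\psi=\mu_{\rm gps}(w_l,\cdot;\theta)$, we get
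\[
E(Y\mid W,S)=\psi(S)+O(\delta+N^{-1/2}).
\]
The weights depend only on the $(W_j,S_j,\xi_j)$. By (P2) and $\psi\in\mathcal V$, w.o.p.
\[
\Big|\sum_j\Gamma_j\psi(S_j)-\int\psi\,d\Pi^\circ\Big|\le\sum_kx_k\operatorname{osc}(\psi;I_k^+)\lesssim t .
\]
Since $\int\psi\,d\Pi_{w_l,\theta}=\mu(w_l)$, it follows that $EF=\mu(w_l)+O(t+\delta+N^{-1/2})$.

\emph{Sample templates.} Condition on the donors among the first $N$ units. They form a fraction $O(\delta)$ of the sample w.o.p. The other templates are independent, with a law within $O(\delta)$ of $\Pi^\circ$ in total variation. Hoeffding's inequality gives $\hat\mu_l=F^{(N)}+\Ot(\delta+N^{-1/2})$. Lemma \ref{L:loc}(ii) completes the proof, because $\sqrt N\delta/n=\max(N^{-1/2},\delta\sqrt\kappa)$ and $N^{-1/2}\le\delta+1/n$. \qed

\subsection{Proofs of Theorem \ref{T:rep}(b) and Proposition \ref{P:var}}

\emph{The population version.} Let $P$ be the law of $(\C,\xi)$, and $Q$ its law given $W\in\W_l$. By Jensen's inequality, $Ee_l^{-\gamma}\le B$ and $f_l:=Ee_l\asymp1$. Put $\pi_l=2\delta f_l$ and $n_l=N\pi_l\asymp n$. The ratio $\omega=dP/dQ=f_l/e_l$ satisfies $\int\omega^{1+\gamma}dQ\lesssim1$.

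Give a unit with score $y$ the position $V=Q(S_l<y)+\xi Q(S_l=y)$. Under $Q$ this is uniform on $[0,1]$. Almost surely, it orders the units as the algorithm does, and $S_l$ is a non-decreasing function of $V$. For a function $u$, write $\bar u(v)=E_Q(u\mid V=v)$, extended by zero outside $[0,1]$. Under $P$, the density of $V$ is $\bar\omega$.

Label the donors so that $V_1<V_2<\cdots$, with $V_j=\pm\infty$ beyond the two ends. Define
\[
G(v)=\frac1{2M}\sum_jR_j1(V_{j-M}<v\le V_{j+M}),\qquad
\Gamma_j=\frac1{2M}\int_{V_{j-M}}^{V_{j+M}}\bar\omega .
\]
Thus a template gives weight $1/(2M)$ to each of the nearest $M$ donors on either side, and $\sum_j\Gamma_jR_j=\int\bar\omega G$. Call all donors core, and take blocks of length $t$. Then (P1) and (P2) are immediate. H\"older's inequality and $\sum_kx_k^+\le5$ give (P3).

\emph{Variance.} In the Poisson sample, the donor positions have rate $n_l$ on $[0,1]$. Extend this process to $\mathbb R$, giving the new points $R=0$. This changes no donor's weight. A point inserted at $v$ has weight
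\[
\Gamma(v)=\frac1{2M}\int_{-D_-}^{D_+}\bar\omega(v+x)\,dx,
\]
where $D_\pm$ are independent Gamma variables with shape $M$ and rate $n_l$. By the Mecke formula and Cauchy--Schwarz,
\begin{equation}\label{E:var}
E\sum_j\Gamma_j^2=n_l\int_0^1E\Gamma(v)^2dv\le n_l\frac{E(D_-+D_+)^2}{4M^2}\int\bar\omega^2=\frac{1+1/(2M)}{n_l}\int\bar\omega^2 .
\end{equation}
W.o.p.\ $\sum_j\Gamma_j\ge1-2\max_kx_k$, so also $E\sum_j\Gamma_j^2\ge(E\sum_j\Gamma_j)^2/n_l\gtrsim1/n$. Hence $\tau_l^2\asymp1/n$.

\emph{Mean.} Put $\mathcal K(x)=n_l\Pr(D_+>|x|)/(2M)$. This is a symmetric probability density with $\int|x|\mathcal K=(M+1)/(2n_l)$, and $n_lE\Gamma(v)=(\mathcal K*\bar\omega)(v)$. Let $r=m_l-\hat m_l$. The Mecke formula gives the exact identity
\[
EF-E\,r(\C)=\mathcal B(\omega,r),\qquad
\mathcal B(u_1,u_2):=\int(\mathcal K*\bar u_1)\bar u_2-\int u_1u_2\,dQ .
\]
The form $\mathcal B$ is symmetric and bilinear. With norms taken under $Q$, it is bounded by $2\|u_1\|_2\|u_2\|_2$ and by $2\|u_1\|_1\|u_2\|_\infty$. If $u_1$ is a function of $V$, then also
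\begin{equation}\label{E:tv}
|\mathcal B(u_1,u_2)|\le\|u_2\|_\infty\int|\mathcal K*\bar u_1-\bar u_1|\le\|u_2\|_\infty\operatorname{TV}(\bar u_1)M/n_l .
\end{equation}

Take $\phi$ and $\psi$ as in the definitions of $\rho_l$ and $\nu_l$, and regard them as functions of $V$. Let $T=n^{1/(1+\gamma)}$, $\phi_T=(f_l\phi)\wedge T$ and $u=\omega\wedge T-\phi_T$. Then $\operatorname{TV}(\bar\phi_T)\lesssim T$, $|u|\le T$ and $\|u\|_2\le f_l\|1/e_l-\phi\|_2$. Write
\[
\mathcal B(\omega,r)=\mathcal B\{(\omega-T)_+,r\}+\mathcal B(\phi_T,r)+\mathcal B(u,\psi)+\mathcal B(u,r-\psi).
\]
The first term is $O(T^{-\gamma})$. The next two are $O(TM/n)$, by \eqref{E:tv} and symmetry. The last is at most $2\|u\|_2\|r-\psi\|_2$. Taking infima gives
\[
|\mathcal B(\omega,r)|\lesssim\rho_l\nu_l+Mn^{-\eta}.
\]

Next, $e(\cdot,\cc)/e_l(\cc)-1$ integrates to zero over the bin. By Assumption \ref{A:weak},
\[
E\,m_l(\C)-\frac1{2\delta}\int_{\W_l}\mu
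=E\,\frac1{2\delta}\int_{\W_l}\Big\{\frac{e(w,\C)}{e_l(\C)}-1\Big\}\{m(w,\C)-m(w_l,\C)\}\,dw=O(\delta^{p+q}).
\]
The bin average of $\mu$ is $\mu(w_l)+O(\delta^{\min(s,2)})$. Therefore $E\,\hat m_l(\C)+EF=\mu(w_l)+O(r_N)$.

\emph{Sample templates.} Now use the first $N$ units. Let $P_N$ be their empirical law, and let the donors have ranks $k_1<k_2<\cdots$. Consider a donor $j$ that is not among the first or last $M$. It is used by the templates with ranks between $(k_{j-M}+k_j)/2$ and $(k_j+k_{j+M})/2$, an endpoint counting one half. Hence
\[
K_l(j)/N=\frac{k_{j+M}-k_{j-M}}{2MN}=\frac{P_N(V_{j-M},V_{j+M}]}{2M}.
\]
W.o.p.\ the $2M$ extreme donors are used only by templates in the first and last blocks, both in the algorithm and in $G$. These blocks have $P_N$-mass $\Ot(n^{-\eta})$. Thus
\[
\hat\mu_l=E\,\hat m_l(\C)+P_NG+\Ot(n^{-\eta}+N^{-1/2}).
\]

Given the donors, the other units are independent with law $(P-\pi_lQ)/(1-\pi_l)$. They form a fraction $1-\pi_l+\Ot(N^{-1/2})$ of the sample. By Hoeffding's inequality they contribute $F^{(N)}-\pi_l\int_0^1G+\Ot(N^{-1/2})$ to $P_NG$.

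For all but $2M$ values of $j$, the interval $(V_{j-M},V_{j+M}]$ contains exactly $2M$ donors. The donors therefore contribute $N^{-1}\sum_jR_j+\Ot(1/N)=\pi_l\int\bar r+\Ot(N^{-1/2})$.

Lemma \ref{L:loc} and \eqref{E:tv}, with $\omega$ replaced by 1, give $\int_0^1G=\int\bar r+\Ot(n^{-1/2})$. Since $\pi_ln^{-1/2}\lesssim N^{-1/2}$, we obtain $P_NG=F^{(N)}+\Ot(N^{-1/2})$. Lemma \ref{L:loc}(ii) completes the proof. \qed

\begin{proof}[Proof of Proposition \ref{P:var}]
The variable $F$ is linear in $\bar\omega$. Apply Lemma \ref{L:loc}(i) and \eqref{E:var} to the positive and negative parts of $\bar\omega-\phi_T$. This shows that replacing $\omega$ by $\phi_T$ changes $(n_l\Var F)^{1/2}$ by $O(\|\omega-\phi_T\|_2)$. For fixed $T$ and suitable $\phi$, this is $o(1)+O(T^{(1-\gamma)/2})$. Also $\int\omega^2v_l\,dQ=f_lE(v_l/e_l)$. It therefore suffices to show, for fixed $T$ and with $\omega$ replaced by $\phi_T$, that
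\[
n_l\Var F=\{1+1/(2M)\}\int\phi_T^2v_l\,dQ+o(1).
\]

Split $R=\psi+f+(R-g_l)$, where $\psi\in\mathcal V$ and $f=g_l-\psi$ has $\|f\|_2\to0$. By (P2), the $\psi$ part of $F$ is w.o.p.\ within $O(t)$ of a constant. It is bounded, so its variance is $o(1/n)$.

Let a superscript 0 denote weights computed with $\bar\omega\equiv1$ on all of $\mathbb R$. For the $f$ part, \eqref{E:add} and Cauchy--Schwarz give
\[
(D_vF)^2\le2T^2\Big\{\Gamma^0(v)^2f(v)^2+\Gamma^0(v)\sum_j\Delta_j^0f(V_j)^2\Big\}.
\]
By stationarity, the second term in braces has mean $\int f(v+x)^2\Lambda_0(dx)$ for a fixed measure $\Lambda_0$ of mass $E\Gamma^0(0)^2$. The Poincar\'e inequality then bounds the variance of this part by $O(\|f\|_2^2/n)=o(1/n)$.

Since $g_l=E_Q(R\mid V)$, the last part has variance $n_l\int_0^1E\Gamma(v)^2\,\bar v_l(v)\,dv$. Bounded variation of $\phi_T$ gives
\[
\int|E\Gamma(v)^2-\phi_T(v)^2E\Gamma^0(0)^2|\,dv\lesssim M/n^3 .
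\]
Finally, $E\Gamma^0(0)^2=\{1+1/(2M)\}/n_l^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:gauss} and \ref{T:band}}

We use three results on centered vectors in $\mathbb R^d$, $d\ge3$, whose coordinates have variances in $[1/2,2]$.
\begin{enumerate}
\item[(G1)] Let the vector be a sum of $k$ independent centered vectors with entries bounded by $b$. Its law differs on rectangles from the Gaussian law with the same covariance by $O[\{b^2\log^7(dk)\}^{1/6}]$ (Chernozhukov et al., 2017, Proposition 2.1).
\item[(G2)] If the covariances of two Gaussian vectors differ entrywise by at most $\Delta$, their maxima are within Kolmogorov distance $O[\Delta^{1/3}\{1\vee\log(d/\Delta)\}^{2/3}]$ (Chernozhukov et al., 2015, Theorem 2).
\item[(G3)] The maximum of a Gaussian vector falls in a given interval of length $x$ with probability $O(x\sqrt{\log d})$ (Nazarov's inequality; Chernozhukov et al., 2017, Lemma A.1).
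\end{enumerate}
Absolute values are handled by adjoining the negatives of the coordinates.

\begin{proof}[Proof of Theorem \ref{T:gauss}]
At most $2h/\delta$ weights are non-zero, and they sum to one. Hence $\sum_l|a_l|\lesssim1$, $\sum_la_l^2\asymp\delta/h$ and $\sigma\asymp d_N$. Put $U(w)=\sum_la_l(w)\zeta_l/\sigma(w)$. Taylor's theorem, polynomial reproduction and Theorem \ref{T:rep} give, w.o.p.,
\begin{equation}\label{E:lin}
\sup_{\mathcal T}|\hat\mu-\mu-\sigma U|\lesssim h^s+r_N .
\end{equation}

Take an $N^{-5}$-net of $\mathcal T$ with $O(N^5)$ points. The vector $(a_l(w)\tau_l/\sigma(w))_l$ is $O(N^2)$-Lipschitz in $w$, while $(\zeta_l/\tau_l)_l$ and $(Z_l)_l$ have norm $O_p(\sqrt N)$. Restriction to the net thus changes $\sup|U|$ and $\sup|\mathbb Z|$ by $O_p(N^{-2})$.

Apply Lemma \ref{L:loc}(iv), noting that $|a_l|/\sigma\lesssim\sqrt n$. By Bernstein's inequality, the $\zeta''$ part of $U$ is $\Ot(N^{-c/2})$ on the net. The $\zeta'$ part is a sum of at most $N^2$ independent centered vectors with entries $O(N^{-c})$. Its covariance is entrywise within $O(N^{-c/2})$ of that of $\mathbb Z$.

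By (G1)--(G3), the Kolmogorov distance between $\sup|U|$ and $\sup|\mathbb Z|$ tends to zero. By Lindeberg's theorem, $U(w)\overset d\to\mathcal N(0,1)$. Since $\sup|\mathbb Z|=O_p(\sqrt{\log N})$, parts (a) and (b) follow from \eqref{E:lin}. Part (c) follows from \eqref{E:lin} and (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:band}]
Lemma \ref{L:loc}(iv) and Bernstein's inequality give $U(w_l)=\Ot(1)$. By Theorem \ref{T:rep} and \eqref{E:lin},
\[
\hat\zeta_l-\zeta_l=\Ot(d_N)=\Ot(N^{-\epsilon/2}n^{-1/2}).
\]
Lemma \ref{L:loc}(iii) then gives $\hat\zeta_l^2-\zeta_l^2=\Ot(N^{-\epsilon/2}/n)$.

Truncate each $\zeta_l^2$ at the level given by Lemma \ref{L:loc}(iii). This changes its mean by less than every power of $1/N$. By Hoeffding's inequality,
\[
\sum_la_l(w)a_l(w')(\zeta_l^2-\tau_l^2)=\Ot\{(\delta/h)^{3/2}/n\}.
\]
Consequently
\[
\frac{\sum_la_l(w)a_l(w')(\hat\zeta_l^2-\tau_l^2)}{\sigma(w)\sigma(w')}=\Ot(N^{-\epsilon/2}).
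\]
This holds simultaneously on the net, and then on $\mathcal T^2$ by the Lipschitz bound on the weights. Thus $\hat\sigma/\sigma=1+\Ot(N^{-\epsilon/2})$ uniformly, and the bootstrap covariance is within $\Ot(N^{-\epsilon/2})$ of that of $\mathbb Z$.

The bootstrap process is discretized in the same way as $\mathbb Z$. By (G2), (G3) and the previous proof, the law of $\sup|\hat\mu-\mu|/\hat\sigma$ and the conditional law of the bootstrap supremum both approach the law of $\sup|\mathbb Z|$ in Kolmogorov distance, the latter in probability. By (G3), the largest atom of that law tends to zero. The coverage statement follows.
\end{proof}

\subsection{Proofs of Theorem \ref{T:mle} and Corollary \ref{C:rate}}

Let $\mathcal D$ consist of all $(\C_j,\xi_j)$, together with $(W_j,Y_j)$ for the units with $W_j\in[0,1]$. For a fixed $\theta$, all our statistics are functions of $\mathcal D$. Write $\theta_u=\theta^*+u/\sqrt N$.

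The next lemma smooths the law of $\hat\theta$ by moving exposures that the matching does not use. The device is related to the stratification method of Davydov et al.\ (1998).

\begin{lemma}\label{L:tr}
Let Assumption \ref{A:lik} hold, and let the events $A_N(\theta)$ be jointly measurable in $(\theta,\mathcal D)$. If $P_{\theta_v}\{A_N(\theta_u)\}\to p_0$ for all fixed $u,v$, then $P_{\theta^*}\{A_N(\hat\theta)\}\to p_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a perturbation.} Let $\chi$ be smooth, positive inside $J$ and zero elsewhere. Let $\mathcal C_0$ be the set of $\cc$ for which the derivatives of $\ell$ of orders one to three are bounded by $A_0$ on $J\times\Theta_0$. For a large constant $A_0$, the matrix
\[
\Sigma=E\{\chi(W)1_{\mathcal C_0}(\C)\,\partial_w\dot\ell\,\partial_w\dot\ell^\top\}
\]
is non-singular. Put $\mathbf b=\chi1_{\mathcal C_0}\mathcal I\Sigma^{-1}\partial_w\dot\ell$, evaluated at $\theta^*$. Then $E(\partial_w\dot\ell\,\mathbf b^\top)=\mathcal I$. For $|z|\le1$, define
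\[
W_j^z=W_j+N^{-1/2}z^\top\mathbf b(W_j,\C_j).
\]
For large $N$ this is a diffeomorphism of $J$ that fixes all other points, so it leaves $\mathcal D$ unchanged. It multiplies the density of $(W,\C)$ by $1+O(|z|/\sqrt N)$, uniformly. The squared Hellinger distance per unit is therefore $O(|z|^2/N)$. Hence the joint law of $\mathcal D$ and all the exposures changes by $O(|z|)$ in total variation.

\emph{Step 2: its effect on $\hat\theta$.} Put
\[
\Psi(u,z)=N^{-1/2}\sum_j\mathcal I^{-1}\dot\ell_{\theta_u}(W_j^z,\C_j),\qquad \Xi_N=\Psi(0,0).
\]
By the uniform law of large numbers, $\Psi(u,z)-(\Xi_N-u+z)$ and its first derivatives tend to zero in probability, uniformly on bounded sets. Since $\Xi_N$ is tight, the contraction principle and the implicit function theorem give, with probability tending to one, a continuously differentiable root $u(z)$. Both $u(z)-\Xi_N-z$ and its derivative are $o_p(1)$, uniformly in $|z|\le1$. With probability tending to one, the perturbed log-likelihood is strictly concave on a fixed neighborhood of $\theta^*$, so this is the only root there.

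Draw $z$ independently and uniformly from the ball of radius $\varepsilon<1$, and call its density $f$. By Step 1 and Assumption \ref{A:lik}(ii), the estimator computed from the perturbed data equals $\theta_{u(z)}$ with probability at least $1-O(\varepsilon)-o(1)$.

Condition on the original data. The map $u$ is injective with probability tending to one, has Jacobian $1+o_p(1)$, and maps into a ball of radius $\varepsilon+o_p(1)$ around $\Xi_N$. By change of variables, the conditional laws of $u(z)$ and $\Xi_N+z$ are within $o_p(1)$ in total variation. Hence
\begin{equation}\label{E:mix}
P_{\theta^*}\{A_N(\hat\theta)\}=\int E_{\theta^*}\big[1\{A_N(\theta_u)\}f(u-\Xi_N)\big]\,du+O(\varepsilon)+o(1).
\end{equation}

\emph{Step 3: asymptotic independence.} Fix $u$, and take a subsequence along which $(1\{A_N(\theta_u)\},\Xi_N)$ converges in law to $(X,\Xi)$. Here $\Xi\sim\mathcal N(0,\mathcal I^{-1})$. The log-likelihood ratio of $P_{\theta_v}$ to $P_{\theta^*}$ is $v^\top\mathcal I\Xi_N-v^\top\mathcal Iv/2+o_p(1)$. Le Cam's third lemma and the hypothesis give
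\[
E\{X\exp(v^\top\mathcal I\Xi-v^\top\mathcal Iv/2)\}=p_0\quad\text{for all }v .
\]
By uniqueness of Laplace transforms, $E(X\mid\Xi)=p_0$. The integrand in \eqref{E:mix} thus tends to $p_0Ef(u-\Xi)$. It is bounded and $\Xi_N$ is tight, so the integral tends to $p_0$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mle}]
Theorems \ref{T:rep}--\ref{T:band} apply with score parameter $\theta_u$ and data from $P_{\theta_v}$, and $\mu$ does not depend on $v$. For rank matching, $\rho_l\nu_l=O(N^{-1/2})$.

We check that $\tau_l$ hardly depends on $v$. The functional $F$ is determined by the score and the law of $\C$, so it is the same function of the donors for every $v$. The Poisson intensities in a bin under $P_{\theta_v}$ and $P_{\theta^*}$ have squared Hellinger distance $O(\delta)$. The two versions of $F$ can therefore be coupled to agree with probability $1-O(\sqrt\delta)$.

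By Lemma \ref{L:loc}(iii), their means then differ by $\Ot(n^{-1/2})$, and their $L_2$ distance is $\Ot(\delta^{1/4}n^{-1/2})$. The two values of $\tau_l$ thus have ratio $1+\Ot(\delta^{1/4})$. By (G2) and (G3), Theorem \ref{T:gauss} remains true under $P_{\theta_v}$ with $\sigma$ and $q_\alpha$ computed under $P_{\theta^*}$.

Now apply Lemma \ref{L:tr} to the coverage events and to the events $\{(\hat\mu(w)-\mu(w))/\sigma(w)\le x\}$. For the rates, apply it with $p_0=0$ to the event that the error exceeds the stated bound times an arbitrary divergent sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rate}]
In case (a), $n\asymp N\delta$ and $r_N=\Ot(N^{-1/2})$. In case (b), $\delta^{\min(2,s)}\lesssim h^s$. For small $\epsilon$, the term $n^{-\eta}$ is smaller than $h^s$ by a power of $N$, provided that $\eta>1/2$ when $s\le2$ and $\eta>2s/(3s+2)$ when $s>2$. These are the stated conditions on $\gamma$. In both cases $r_N\lesssim h^s$ and $d_N\asymp(Nh)^{-1/2}$, so Theorem \ref{T:gauss}(a) applies.
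\end{proof}

\subsection{Proofs of Theorem \ref{T:neg} and Proposition \ref{P:low}}

\begin{proof}[Proof of Theorem \ref{T:neg}]
Let $\C=(X,Z)$, with $X$ uniform on $[0,1]$ and $Z$ an independent Bernoulli$(1/4)$ variable. Let $e(w,x,z)=(1+x)/4$ for $w\in[0,1]$, with the remaining mass uniform on $(1,2]$. Let $Y$ be $Z$ plus independent standard normal noise. The assumptions hold, with a GPS family that is constant in $\theta$.

Put $k=\lceil3N\delta/16\rceil$. Cut the range of $x$ into $k$ cells $[x_i,x_{i+1})$, on each of which $1+x$ has integral $3/(2k)$. Their lengths lie between $0.75/k$ and $1.5/k$. Define $\hat e$ by replacing $x$ in $e$ with
\[
\hat x=x_i+\frac z{4k}+\frac{x-x_i}{100},\qquad x\in[x_i,x_{i+1}).
\]
Then $\sup|\hat e-e|\le3/(8k)\le2/(N\delta)$. The values of $k\hat x$ for two units differ by
\begin{itemize}
\item at most $0.015$, if they share a cell and a value of $z$;
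\item between $0.235$ and $0.265$, if they share a cell only;
\item at least $0.485$, if they lie in different cells.
\end{itemize}
So a template can have a match with $Z=1$ in only two situations. Either its cell has no donor with $Z=0$, or the template has $Z=1$ and its cell has a donor with $Z=1$.

The template is itself a donor with probability $O(\delta)$. Among the other units, the numbers of donors in its cell with $Z=1$ and $Z=0$ are binomial, with means tending to 1 and 3. Thus
\[
\limsup E\hat\mu_l\le\exp(-3)+\tfrac14\{1-\exp(-1)\}<0.21 .
\]
The mean of $\hat\mu_l$ is the same in every bin, so it equals $E\hat\mu(w)$. Since $E\hat\mu(w)^2$ is bounded, $\hat\mu(w)$ cannot converge in probability to $1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:low}]
Let $C$ be Bernoulli with mean $x=N^{-c}$. For $w\in[0,1]$, let $e(w,1)=x^{1/\gamma}$ and $e(w,0)=1/2$, so that $Ee^{-\gamma}\le3$. Let the noise be standard normal. Define $b$ by $b^{2s+1}=x^{1-1/\gamma}/N$, and let $\chi$ be a smooth bump with $\chi(0)=1$. Compare $m=0$ with
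\[
m(w,C)=Cx^{-1}b^s\chi\{(w-1/2)/b\}.
\]
Since $s>1$, we have $x^{-1}b^{s-1}\to0$ for a small $c>0$, so both laws satisfy the assumptions. The Kullback--Leibler divergence between the two samples is $O(Nx^{1/\gamma-1}b^{2s+1})=O(1)$. The two values of $\mu(1/2)$ differ by $b^s$, which exceeds $N^{-s/(2s+1)}$ by a power of $N$. Le Cam's two-point bound (Tsybakov, 2009, Theorem 2.2) completes the proof.
\end{proof}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica} 74, 235--267.

Abadie, A. and Imbens, G. W. (2008). On the failure of the bootstrap for matching estimators. \emph{Econometrica} 76, 1537--1557.

Abadie, A. and Imbens, G. W. (2011). Bias-corrected matching estimators for average treatment effects. \emph{J. Bus. Econom. Statist.} 29, 1--11.

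Abadie, A. and Imbens, G. W. (2016). Matching on the estimated propensity score. \emph{Econometrica} 84, 781--807.

Ai, C., Huang, W. and Zhang, Z. (2026). Data-driven uniform inference for general continuous treatment models via minimum-variance weighting. arXiv:2602.01595.

Bonvini, M. and Kennedy, E. H. (2022). Fast convergence rates for dose-response estimation. arXiv:2207.11825.

Brown, L. D., Cai, T. T. and Zhou, H. H. (2008). Robust nonparametric estimation via wavelet median regression. \emph{Ann. Statist.} 36, 2055--2084.

Cattaneo, M. D., Han, F. and Lin, Z. (2023). On Rosenbaum's rank-based matching estimator. arXiv:2312.07683.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} 162, 47--70.

Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.

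Davydov, Yu. A., Lifshits, M. A. and Smorodina, N. V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. American Mathematical Society.

Hirano, K. and Imbens, G. W. (2004). The propensity score with continuous treatments. In \emph{Applied Bayesian Modeling and Causal Inference from Incomplete-Data Perspectives}, 73--84. Wiley.

Kennedy, E. H., Ma, Z., McHugh, M. D. and Small, D. S. (2017). Non-parametric methods for doubly robust estimation of continuous treatment effects. \emph{J. R. Stat. Soc. B} 79, 1229--1245.

Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Lewbel, A. and Schennach, S. (2007). A simple ordered data estimator for inverse density weighted expectations. \emph{J. Econometrics} 136, 189--211.

Lin, Z., Ding, P. and Han, F. (2023). Estimation based on nearest neighbor matching: from density ratio to average treatment effect. \emph{Econometrica} 91, 2187--2217.

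Merlo, L. et al.\ (2023). Estimating causal quantile exposure response functions via matching. arXiv:2308.01628.

Takatsu, K. and Westling, T. (2022). Debiased inference for a covariate-adjusted regression function. arXiv:2210.06448.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

van der Laan, L., Lin, Z., Carone, M. and Luedtke, A. (2024). Stabilized inverse probability weighting via isotonic calibration. arXiv:2411.06342.

Waernbaum, I. (2012). Model misspecification and robustness in causal inference: comparing matching with doubly robust estimation. \emph{Stat. Med.} 31, 1572--1581.

Wu, X., Mealli, F., Kioumourtzoglou, M.-A., Dominici, F. and Braun, D. (2018). Matching on generalized propensity scores with continuous exposures. arXiv:1812.06575.

Yang, S., Imbens, G. W., Cui, Z., Faries, D. E. and Kadziola, Z. (2016). Propensity score matching and subclassification in observational studies with multi-level treatments. \emph{Biometrics} 72, 1055--1065.

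\endgroup
\end{document}
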